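\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\smax}{\overline{\sigma}}
\newcommand{\smin}{\underline{\sigma}}
\let\hat\widehat
\let\tilde\widetilde

\title{\Large Optimal Rates of Convergence for Persistence Landscapes and Silhouettes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
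\noindent
Persistence landscapes and silhouettes turn a sample of persistence diagrams
into a sample of Lipschitz functions. Chazal, Fasy, Lecci, Rinaldo and Wasserman
approximated the supremum of the resulting empirical process by a Gaussian
supremum with error $O((\log n)^{7/8}n^{-1/8})$, on intervals where the variance
is bounded below. Recent high-dimensional central limit theorems improve this to
$O((\log n)^{3/2}n^{-1/2})$. We prove that the error is $O(n^{-1/2})$ for every
distribution, on the whole domain, with no condition on the variance. We obtain
the same rate for a coupling of the two processes in the supremum norm, and for
the coverage error of bootstrap confidence bands. All three rates are optimal.
The constant in the first result cannot be uniform: among distributions whose
largest variance is bounded below, the worst error has the exact order
$(\log n)\,n^{-1/2}$.
\end{abstract}

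\section{Introduction}

Persistent homology describes the shape of a data set by a persistence diagram,
which lists the scales at which topological features are born and die. When an
experiment is repeated, or a large data set is subsampled many times, the result
is a random sample of diagrams. The persistence landscape of \citet{bubenik}
replaces each diagram by a one-Lipschitz function. The sample can then be
averaged, and the uncertainty in the average can be displayed as a confidence
band.

The theory of these bands was developed by \citet{chazalA,chazalB}. The second
of these papers compares the supremum of the normalized average landscape with
the supremum of its Gaussian limit. On an interval where the variance stays away
from zero, it bounds the Kolmogorov distance between the two by
$O((\log n)^{7/8}n^{-1/8})$, and it gives similar bounds for the undercoverage of
bootstrap bands.

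The Gaussian approximation theory behind that result has since advanced. For
maxima of sums of random vectors with arbitrary covariance, the rate, up to
logarithms, was improved to $n^{-1/4}$ by \citet{cckk22}, to $n^{-1/3}$ by
\citet{gao}, and to $n^{-1/2}$ by \citet{lopes} and \citet{cckk26}. Corollary~1
of the last paper, applied to landscapes on a grid of mesh $1/n$, gives
$O((\log n)^{3/2}n^{-1/2})$, again under a lower bound on the variance. This is
the best earlier bound that we know. Its authors also show that the logarithm of
the dimension cannot be removed from their inequality, so the logarithms will
not disappear along this route. \citet{gotze} obtained the rate $n^{-1/2}$ in
Banach spaces, but for smooth functionals, which the supremum norm is not.

A second line of work couples a sum of vectors in $\R^d$ with a Gaussian vector.
For summands in the unit ball, \citet{zhai} and \citet{emz} obtained a Euclidean
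error of order $\sqrt{d/n}$ up to logarithms. The logarithms were removed by
\citet{bonis} for isotropic summands and by \citet{fang} in general, and
\citet{ruan} gives mean square bounds along the eigenvectors of the covariance.
To control a supremum norm we will need higher moments in arbitrary directions,
and we construct a different coupling.

In this paper we determine the exact rates. Our contributions are the following.
\begin{enumerate}\setlength{\itemsep}{1pt}
\item We couple the normalized average landscape with its Gaussian limit so that
their distance in the supremum norm is $O(n^{-1/2})$, with a universal constant.
\item We prove a Berry--Esseen bound of order $n^{-1/2}$ for the supremum. It
holds for every distribution of landscapes and on the whole domain.
\item We show that the uniform and the adaptive bootstrap bands have coverage
$1-\alpha+O(n^{-1/2})$. For the uniform band, the variance need only be positive
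at one point.
\item We give examples showing that none of these rates can be improved, and that
a factor $\log n$ is the exact price of uniformity when the variance may vanish.
\end{enumerate}
Complete proofs are in the appendices.

\section{Persistence Diagrams and Landscapes}\label{sec:landscapes}

Fix $T>0$. By a persistence diagram we mean a finite multiset of pairs
$(b_j,d_j)$ with $0\le b_j<d_j\le T$. Each pair defines a tent function
\[
\Lambda_j(t)=\max\{0,\min(t-b_j,\,d_j-t)\},\qquad t\in[0,T].
\]
The $k$th landscape $\lambda(k,t)$ is the $k$th largest of the numbers
$\Lambda_j(t)$, or zero if there are fewer than $k$ pairs. We fix $k$ and drop it
from the notation. The only property of landscapes needed for our upper bounds is
that they belong to
\[
\Lip_T=\bigl\{f\colon[0,T]\to[0,T]\ :\ |f(t)-f(s)|\le|t-s|\text{ for all }s,t\bigr\}.
\]

Throughout, $I\subset[0,T]$ is a nonempty compact set, the main case being
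$I=[0,T]$. We write $\|f\|_I=\sup_{t\in I}|f(t)|$, $\|f\|_\infty=\|f\|_{[0,T]}$,
and $\|V\|_{L^p}=(\E|V|^p)^{1/p}$. We also set
\[
L(x)=\log(e+1/x),\qquad x>0.
\]
The letter $C$ denotes a universal constant and $C_p$ a constant depending only
on $p$. Their values may change from line to line.

\section{Gaussian Approximation of Landscapes}\label{sec:clt}

Let $P$ be any Borel probability measure on $\Lip_T$, and let
$\lambda_1,\dots,\lambda_n$, $n\ge2$, be independent with law $P$. Denote the
mean and the standard deviation of $\lambda_1(t)$ by $\mu(t)$ and $\sigma(t)$.
We study the process
\[
\G_n(t)=\sqrt n\,\bigl(\overline\lambda_n(t)-\mu(t)\bigr),\qquad
\overline\lambda_n=\frac1n\sum_{i=1}^n\lambda_i .
\]
Let $\G$ be the centered Gaussian process with continuous paths and the same
covariance as $\lambda_1$. \citet{chazalA} showed that $\G_n$ converges weakly to
$\G$. Our first theorem gives the rate at which the whole process converges.

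\begin{theorem}[Coupling]\label{th:coupling}
For every $P$ and $n$, the sample and the process $\G$ can be defined on one
probability space in such a way that
\[
\bigl(\E\|\G_n-\G\|_\infty^p\bigr)^{1/p}\le \frac{C_p\,T}{\sqrt n}
\qquad\text{for all }1\le p<\infty.
\]
\end{theorem}

Confidence bands depend on the distribution function of the supremum, so we
consider
\[
\rho_n(z)=\bigl|\PP(\|\G_n\|_I\le z)-\PP(\|\G\|_I\le z)\bigr|,\qquad
\rho_n=\sup_{z\in\R}\rho_n(z).
\]
Our constants involve three quantities:
\[
\smin=\min_{t\in I}\sigma(t),\qquad \smax=\max_{t\in I}\sigma(t),\qquad
\tau=\max_{s,t\in I}\Bigl(\sigma^2(s)\sigma^2(t)-\Cov(\lambda_1(s),\lambda_1(t))^2\Bigr)^{1/2}.
\]

\begin{theorem}[Uniform CLT]\label{th:clt}
For every $P$ and every $I$,
\[
\rho_n=O\bigl(n^{-1/2}\bigr).
\]
More precisely, the following bounds hold.
\begin{itemize}
\item[(i)] If $\tau>0$, then $\rho_n\le CT^2/(\tau\sqrt n)$. If $\tau=0<\smax$,
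then $\rho_n\le CT/(\smax\sqrt n)$. If $\smax=0$, then $\rho_n=0$.
\item[(ii)] If $\smin>0$, then $\rho_n\le CT\sqrt{L(\smin/T)}/(\smin\sqrt n)$.
\item[(iii)] For all $z>0$, $\rho_n(z)\le CT\,L(z/T)/(z\sqrt n)$.
\item[(iv)] If $\smax>0$, then $\rho_n\le CT\log n/(\smax\sqrt n)$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks:}
Part (ii) is the setting of Theorem~2 of \citet{chazalB}. Its hypothesis never
holds for landscapes on $I=[0,T]$, because they vanish at both endpoints. Part
(i) covers every distribution. Part (iii) has a constant that does not depend on
$P$ at all, which makes it useful for the bootstrap. The logarithm in part (iv)
is necessary; see Section~\ref{sec:examples}.

We outline the argument and its sources. To prove Theorem~\ref{th:coupling}, we
pass to a compound Poisson vector. We replace jumps $x$ of rate $1$ by jumps $2x$
of rate $1/8$, together with Gaussian noise of covariance $xx^\top/2$. This
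preserves three moments, and the noise created so far smooths the later
replacements. Matching third moments is a known device \citep{deng,cckk22}, and
the interpolation of \citet{aronow}, also used by \citet{cckk26}, thins and
rescales the summands for the same purpose. We bound the cost of a replacement by
a Hermite expansion of a velocity field, in the spirit of \citet{bonis} and
\citet{fang}, but with a field that is bounded in every direction. The logarithm
is removed by the \emph{order} of the replacements: the jumps that are largest
relative to the current noise go first. We select them by maximizing a
determinant, as in optimal design \citep{kiefer}.

To deduce Theorem~\ref{th:clt} without loss, we couple the two halves of the
sample separately. The coupling error of each half is then independent of the
Gaussian process of the other half, and that process supplies the
anti-concentration.

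\section{The Bootstrap for Landscapes}\label{sec:boot}

We now turn to the two bands of \citet{chazalB}. Fix $\alpha\in(0,1)$. Let
$\xi_1,\dots,\xi_n$ be independent $N(0,1)$ variables, independent of the sample,
and put
\[
\tilde\G_n(t)=\frac1{\sqrt n}\sum_{i=1}^n\xi_i\bigl(\lambda_i(t)-\overline\lambda_n(t)\bigr).
\]
Let $\tilde Z(\alpha)$ be the $(1-\alpha)$-quantile of $\|\tilde\G_n\|_I$ given
the sample. The uniform band is $\overline\lambda_n(t)\pm\tilde Z(\alpha)/\sqrt n$.

\begin{theorem}[Uniform Band]\label{th:band}
Suppose that $\sigma(t)\ge c>0$ for at least one $t\in I$. There is a constant
$K$, depending only on $\alpha$ and $c/T$, such that
\[
\left|\PP\left(|\overline\lambda_n(t)-\mu(t)|\le\frac{\tilde Z(\alpha)}{\sqrt n}
\ \text{ for all }t\in I\right)-(1-\alpha)\right|\le\frac K{\sqrt n}.
\]
\end{theorem}

For a band of variable width, let
$\hat\sigma_n^2(t)=n^{-1}\sum_i(\lambda_i(t)-\overline\lambda_n(t))^2$, and let
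$\hat Q(\alpha)$ be the $(1-\alpha)$-quantile of $\|\tilde\G_n/\hat\sigma_n\|_I$
given the sample, with $0/0=0$. The adaptive band is
$\overline\lambda_n(t)\pm\hat Q(\alpha)\hat\sigma_n(t)/\sqrt n$.

\begin{theorem}[Adaptive Band]\label{th:adaptive}
Suppose that $\sigma(t)\ge c>0$ for all $t\in I$. There is a constant $K$,
depending only on $\alpha$ and $c/T$, such that
\[
\left|\PP\left(|\overline\lambda_n(t)-\mu(t)|\le\frac{\hat Q(\alpha)\hat\sigma_n(t)}{\sqrt n}
\ \text{ for all }t\in I\right)-(1-\alpha)\right|\le\frac K{\sqrt n}.
\]
\end{theorem}

\noindent{\bf Remarks:}
Theorems~3 and~4 of \citet{chazalB} bound the coverage from below, with errors
$O((\log n)^{7/8}n^{-1/8})$ and $O((\log n)^{1/2}n^{-1/8})$. The bounds above are
two-sided, so the bands are not conservative either.

The adaptive band does need a condition on the variance. Let the diagram consist
of one pair $(0,U)$, with $U$ uniform on $[0,T]$. Between the largest observed
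value of $U$ and $T$, the band collapses to zero while $\mu$ is positive. Its
coverage on $[0,T]$ is therefore zero.

\section{The Weighted Silhouette}

Given positive weights $w_j$, such as $w_j=(d_j-b_j)^r$, \citet{chazalB} define
the silhouette of a diagram as $\phi=\sum_jw_j\Lambda_j/\sum_jw_j$. We set
$\phi=0$ for the empty diagram. The set $\Lip_T$ is convex, so it contains every
silhouette.

\begin{corollary}
Theorems~\ref{th:coupling}--\ref{th:adaptive} hold for an i.i.d.\ sample of
silhouettes, with the same constants.
\end{corollary}

Landscapes and silhouettes vanish at $0$ and $T$. Placing $m$ of them end to end
thus gives an element of $\Lip_{mT}$, and we can treat several summaries at once.

\begin{corollary}
Theorems~\ref{th:coupling}--\ref{th:adaptive} hold, with $mT$ in place of $T$,
when the suprema and the bands extend simultaneously over $m$ landscapes or
silhouettes of the same random diagram.
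\end{corollary}

\section{Examples}\label{sec:examples}

Two examples show that the rates above are sharp. Both concern the first
landscape.

\subsection{A Single Random Feature}

Let the diagram be empty or equal to $\{(0,T)\}$, with probability $1/2$ each.
Its landscape and its silhouette coincide. Both bands reduce to the Wald interval
for a binomial proportion, whose coverage is known to oscillate \citep{brown}.

\begin{proposition}\label{prop:bernoulli}
For this distribution and any $I$ containing $T/2$, we have
$\rho_n\ge1/(C\sqrt n)$, and every coupling satisfies
$\E\|\G_n-\G\|_\infty\ge T/(C\sqrt n)$. For each $\alpha$, neither band has
coverage $1-\alpha+o(n^{-1/2})$.
\end{proposition}

\subsection{Many Small Features}

A maximum of many small independent fluctuations is sharply concentrated. It is
therefore sensitive to a rare event that shifts all of them together. This
produces a logarithm, even when the variance is large elsewhere.

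\begin{proposition}\label{prop:log}
Let $I=[0,T]$. For every sufficiently large $n$ there is a distribution of
landscapes with $\smax\ge T/20$ and $\rho_n\ge\log n/(C\sqrt n)$.
\end{proposition}

Together with Theorem~\ref{th:clt}(iv), this shows that the supremum of $\rho_n$
over all distributions with $\smax\ge T/20$ has the exact order
$(\log n)/\sqrt n$. By Theorem~\ref{th:clt}(iii), the loss occurs only at
thresholds $z$ close to zero, which is why it does not affect the bands.

\section{Discussion}

The Gaussian and bootstrap approximations for an average landscape have the same
order of accuracy as for a binomial proportion. The proofs use only that the
summaries are bounded Lipschitz functions of one variable, so they apply to other
functional data as well. We have not tried to make the constants small. Our
results do not cover all levels $k$ simultaneously when the number of points in
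the diagram is unbounded, nor multiparameter landscapes. It would be interesting
to know whether logarithmic factors are needed in those two settings.

\appendix

\section{Results from the Literature}\label{app:known}

We rely on three standard results. Below, $|\cdot|$ is the Euclidean norm of a
vector or a tensor, $\partial_x$ is the derivative along $x$, and $\varphi$ and
$\Phi$ are the standard normal density and distribution function.

\begin{theorem}[Superposition principle; Theorem 8.2.1 in \citealp{ags}]\label{th:super}
Let $(\pi_s)_{0\le s\le1}$ be a weakly continuous family of probability measures
on $\R^d$. Suppose that $\partial_s\pi_s+\operatorname{div}(v_s\pi_s)=0$ in the
sense of distributions, for a Borel vector field with
$\int_0^1\!\int|v_s|^2d\pi_s\,ds<\infty$. Then there is a random absolutely
continuous path $(w_s)$ with $w_s\sim\pi_s$ for every $s$ and
$\dot w_s=v_s(w_s)$ for almost every $s$.
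\end{theorem}

We use it in the following form. Let $W_s\sim\pi_s$, and suppose that
$\frac d{ds}\E f(W_s)=\E\langle\nabla f(W_s),V_s\rangle$ for all
$f\in C_c^\infty(\R^d)$, where the law of $(W_s,V_s)$ is measurable in $s$ and
$\sup_s\E|V_s|^2<\infty$. Take $v_s(w)=\E[V_s\mid W_s=w]$. The inequalities of
Minkowski and Jensen show that the coupling $(w_0,w_1)$ of $\pi_0$ and $\pi_1$
satisfies
\begin{equation}\label{eq:super}
\|\langle w_1-w_0,u\rangle\|_{L^p}\le\int_0^1\|\langle V_s,u\rangle\|_{L^p}\,ds
\qquad\text{for all }u\in\R^d,\ p\ge1.
\end{equation}

\begin{theorem}[Hermite polynomials; see Chapters 3 and 5 of \citealp{janson}]\label{th:hermite}
Let $H_k(z)=(-1)^ke^{|z|^2/2}\nabla^ke^{-|z|^2/2}$ and $Z\sim N(0,I_d)$. For every
symmetric tensor $A$ of order $k$, every $g\in C_c^\infty(\R^d)$ and every $p\ge2$,
\[
\E\langle\nabla^kg(Z),A\rangle=\E\bigl[g(Z)\langle H_k(Z),A\rangle\bigr],\qquad
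\|\langle H_k(Z),A\rangle\|_{L^p}\le(p-1)^{k/2}\sqrt{k!}\,|A|.
\]
\end{theorem}

\begin{theorem}[Gaussian suprema; see Chapters 1, 3 and 11 of \citealp{lt}]\label{th:gauss}
Let $H$ be a centered Gaussian process with continuous paths on a compact set
$I$, with standard deviation at most $s$. Let $\mathcal N(x)$ be the covering
number of $I$ at radius $x$ for the pseudometric $\|H(t)-H(t')\|_{L^2}$, and let
$F$ be the distribution function of $\|H\|_I$. Then, for all $x\ge0$,
\begin{itemize}\setlength{\itemsep}{1pt}
\item[(a)] $\E\|H\|_I\le Cs+C\int_0^{2s}\sqrt{\log\mathcal N(y)}\,dy$;
\item[(b)] $\PP(\|H\|_I>\E\|H\|_I+sx)\le e^{-x^2/2}$;
\item[(c)] $\Phi^{-1}(F(z+sx))\ge\Phi^{-1}(F(z))+x$ for all $z$.
\end{itemize}
\end{theorem}

We also glue couplings that share a marginal without further comment.

\section{Technical Tools}\label{app:tools}

Replacing $\lambda(t)$ by $\lambda(Tt)/T$, we assume from now on that $T=1$. The
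functions $X_i=\lambda_i-\mu$ are then two-Lipschitz and bounded by $1$. Moreover
$\sigma\le1$ and $\|\G(t)-\G(s)\|_{L^2}\le|t-s|$.

\subsection{Coupling in Finite Dimensions}

We work with vectors in the set
\[
\cK_d=\Bigl\{x\in\R^d:\ \sum_{k\ge r}x_k^2\le r^{-1/4}\ \text{ for all integers }r\ge1\Bigr\},
\]
which lies in the unit ball. No constant below depends on $d$. For a finite
measure $\beta$ on $\cK_d$, let $|\beta|$ be its mass and
$\Sigma_\beta=\int xx^\top\beta(dx)$. Let $\CP(\beta)$ denote a centered compound
Poisson vector, with characteristic function
$u\mapsto\exp\int(e^{i\langle u,x\rangle}-1-i\langle u,x\rangle)\,\beta(dx)$.

The first lemma turns a derivative of high order into a vector field.

\begin{lemma}\label{lem:field}
Let $Y\sim N(0,\Gamma)$ with $\Gamma$ positive definite. Suppose that
$\Sigma_\beta\preceq\kappa\Gamma$ and that $x^\top\Gamma^{-1}x\le\theta$ for
$\beta$-almost every $x$. For each $m\ge3$ there is a polynomial map
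$v_m\colon\R^d\to\R^d$ such that
\[
\int\E\,\partial_x^mf(Y)\,\beta(dx)=\E\langle\nabla f(Y),v_m(Y)\rangle
\qquad\text{for all }f\in C_c^\infty(\R^d),
\]
and, for all $u\in\R^d$ and $p\ge2$,
\[
\|\langle v_m(Y),u\rangle\|_{L^p}\le
\frac m2\sqrt{(m-1)!}\,(p-1)^{(m-1)/2}\,\kappa\,\theta^{(m-3)/2}\,|u|.
\]
\end{lemma}

\begin{proof}
Put $E_t=e^{-t\Gamma^{-1}}$ and $R_t=\Gamma^{-1/2}E_t$. The matrices $E_t$ are
contractions, and
\begin{equation}\label{eq:resolution}
\int_0^\infty R_t^2\,dt=\tfrac12I_d .
\end{equation}
Differentiating $\langle\E\nabla^mf(Y),(E_tx)^{\otimes m}\rangle$ in $t$ gives
\[
\E\,\partial_x^mf(Y)=m\int_0^\infty\E\,\partial_{E_tx}^{m-1}\,\partial_{\Gamma^{-1}E_tx}f(Y)\,dt .
\]
By Theorem~\ref{th:hermite} with $Z=\Gamma^{-1/2}Y$, the required identity holds for
\[
v_m(Y)=m\int_0^\infty\!\!\int\Gamma^{-1}E_tx\;
\bigl\langle H_{m-1}(Z),(R_tx)^{\otimes(m-1)}\bigr\rangle\,\beta(dx)\,dt .
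\]
Write $y=\Gamma^{-1/2}x$, so that $|y|^2\le\theta$ and
$\int yy^\top\beta(dx)\preceq\kappa I_d$. Then
$\langle v_m(Y),u\rangle=m\langle H_{m-1}(Z),A\rangle$, where
\[
A=\int_0^\infty\!\!\int\langle R_tu,y\rangle\,(R_tx)^{\otimes(m-1)}\,\beta(dx)\,dt .
\]
By Theorem~\ref{th:hermite}, it remains to show that
$|A|\le\frac12\kappa\theta^{(m-3)/2}|u|$.

Let $U$ be a tensor of order $m-1$ with $|U|=1$, and set
$U_t=(R_t\otimes E_t\otimes\dots\otimes E_t)U$. By \eqref{eq:resolution},
$\int_0^\infty|U_t|^2dt\le1/2$. Denote by $U_ty$ the contraction of the last index
of $U_t$ with $y$. Since $R_tx=E_ty$ and $|x|\le1$,
\[
\bigl|\langle U,(R_tx)^{\otimes(m-1)}\rangle\bigr|
=\bigl|\langle U_ty,\,x\otimes y^{\otimes(m-3)}\rangle\bigr|
\le\theta^{(m-3)/2}|U_ty| .
\]
Also $\int|U_ty|^2\beta(dx)\le\kappa|U_t|^2$ and
$\int\langle R_tu,y\rangle^2\beta(dx)\le\kappa|R_tu|^2$. The Cauchy--Schwarz
inequality, first in $x$ and then in $t$, yields
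\[
\langle U,A\rangle\le\kappa\,\theta^{(m-3)/2}\int_0^\infty|R_tu|\,|U_t|\,dt
\le\tfrac12\kappa\,\theta^{(m-3)/2}|u| . \qedhere
\]
\end{proof}

The next lemma decides which jumps are replaced first.

\begin{lemma}\label{lem:design}
Let $\nu$ be a finite measure on $\cK_d$, let $\Gamma\succeq I_d$, and let
$\theta=2^{-j}$ for an integer $j\ge0$. There is a measure $\beta\le\nu$ with
$|\beta|\le(8/\theta)^{10}$ such that
\[
x^\top\bigl(\Gamma+\tfrac12\Sigma_\beta\bigr)^{-1}x\le\theta/2
\qquad\text{for $(\nu-\beta)$-almost every }x.
\]
\end{lemma}

\begin{proof}
Choose $\beta$ to maximize $\log\det(\Gamma+\frac12\Sigma_\beta)-\theta|\beta|/4$
over $0\le\beta\le\nu$. A maximizer exists, because the densities $d\beta/d\nu$
form a weak-$*$ compact set on which this function is continuous. If $\beta'$ is
a restriction of $\nu-\beta$, the derivative in the direction $\beta'$ is
\[
\int\Bigl(\tfrac12x^\top\bigl(\Gamma+\tfrac12\Sigma_\beta\bigr)^{-1}x-\tfrac\theta4\Bigr)\beta'(dx).
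\]
It cannot be positive, which proves the displayed inequality of the lemma.

Now compare $\beta$ with the zero measure. Using $\Gamma\succeq I_d$, Hadamard's
inequality and the definition of $\cK_d$, we get, for every integer $r\ge1$,
\[
\frac{\theta|\beta|}4\le\log\det(I_d+\Sigma_\beta)
\le\sum_{k=1}^d\log\Bigl(1+\int x_k^2\,\beta(dx)\Bigr)
\le r\log(1+|\beta|)+r^{-1/4}|\beta| .
\]
For $r=(8/\theta)^4$ this gives $\theta|\beta|/8\le r|\beta|^{1/2}$, that is,
$|\beta|\le(8/\theta)^{10}$.
\end{proof}

\begin{proposition}[Compound Poisson Coupling]\label{prop:poisson}
For every finite measure $\nu$ on $\cK_d$ there is a coupling of $S=\CP(\nu)$ and
$G\sim N(0,\Sigma_\nu)$ such that $\|\langle S-G,u\rangle\|_{L^p}\le C_p|u|$ for
all $u\in\R^d$ and $p\ge2$.
\end{proposition}

\begin{proof}
Let $M_p=\sum_{m\ge3}2^{m-4}(p-1)^{(m-1)/2}/\sqrt{(m-1)!}$, which is finite. Say
that a coupling $(W,W')$ has \emph{cost} at most $a$ if
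$\|\langle W-W',u\rangle\|_{L^p}\le aM_p|u|$ for all $u$ and all $p\ge2$. Costs
add under gluing. For $\gamma\le\nu$, put $\Gamma_\gamma=I_d+\frac12\Sigma_\gamma$
and let $\pi_\gamma$ be the law of the independent sum
\[
\CP(\nu-\gamma)+2\,\CP(\gamma/8)+N(0,\Gamma_\gamma).
\]
We will couple $\pi_0$ with $\pi_\nu$, and $\pi_\nu$ with $N(0,I_d+\Sigma_\nu)$,
at bounded cost. This is enough, since $\pi_0$ and $N(0,I_d+\Sigma_\nu)$ are
obtained from $S$ and $G$ by adding an independent $N(0,I_d)$ vector.

\emph{Step 1: one replacement.}
Suppose that $\gamma+\beta\le\nu$ and that
$x^\top\Gamma_\gamma^{-1}x\le\theta\le1$ for $\beta$-almost every $x$. We claim
that $\pi_\gamma$ and $\pi_{\gamma+\beta}$ can be coupled at cost at most
\begin{equation}\label{eq:cost}
2\sqrt\theta\,\bigl(1+\log(1+|\beta|)\bigr).
\end{equation}
Let $W_s\sim\pi_{\gamma+s\beta}$, and let $Y_s$ be its Gaussian summand. For
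$f\in C_c^\infty(\R^d)$, differentiating the characteristic function gives
\begin{align*}
\frac d{ds}\E f(W_s)=\int\E\Bigl[&\tfrac18\bigl(f(W_s+2x)-f(W_s)-2\partial_xf(W_s)\bigr)
+\tfrac14\partial_x^2f(W_s)\\
&-\bigl(f(W_s+x)-f(W_s)-\partial_xf(W_s)\bigr)\Bigr]\beta(dx).
\end{align*}
Since $\Cov Y_s\succeq I_d$, Theorem~\ref{th:hermite} gives
$|\E\,\partial_x^mf(W_s+w)|\le\sqrt{m!}\,\sup|f|$ for all $w$ and all $|x|\le1$.
We may therefore expand the expectations in Taylor series in $x$. The terms of
orders two and three cancel, and
\[
\frac d{ds}\E f(W_s)=\sum_{m\ge4}\frac{2^{m-3}-1}{m!}\int\E\,\partial_x^mf(W_s)\,\beta(dx).
\]
Lemma~\ref{lem:field} applies to $Y_s$ with the given $\theta$ and with
$\kappa_s=\min(|\beta|,2/s)$, because $\Gamma_{\gamma+s\beta}$ dominates each of
$\Gamma_\gamma$, $I_d$ and $\frac s2\Sigma_\beta$. We apply it conditionally on
$W_s-Y_s$, noting that the fields $v_m$ do not depend on the test function. We
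obtain $\frac d{ds}\E f(W_s)=\E\langle\nabla f(W_s),V_s\rangle$, where
\[
V_s=\sum_{m\ge4}\frac{2^{m-3}-1}{m!}\,v_m(Y_s),\qquad
\|\langle V_s,u\rangle\|_{L^p}\le M_p\,\kappa_s\sqrt\theta\,|u| .
\]
Since $\int_0^1\kappa_s\,ds\le2+2\log(1+|\beta|)$, the claim follows from
\eqref{eq:super}.

\emph{Step 2: the order of the replacements.}
We construct measures $0=\gamma_0\le\gamma_1\le\dots\le\nu$ such that
\[
x^\top\Gamma_{\gamma_j}^{-1}x\le2^{-j}\qquad\text{for $(\nu-\gamma_j)$-almost every }x.
\]
This holds for $j=0$. Given $\gamma_j$, apply Lemma~\ref{lem:design} to
$\nu-\gamma_j$, $\Gamma_{\gamma_j}$ and $\theta=2^{-j}$, and put
$\gamma_{j+1}=\gamma_j+\beta$. By \eqref{eq:cost}, passing from $\pi_{\gamma_j}$
to $\pi_{\gamma_{j+1}}$ costs at most $C(j+1)2^{-j/2}$, which is summable. We stop
at the first $j$ with $2^{-j/2}(1+\log(1+|\nu|))\le1$, and pass to $\pi_\nu$ by
Step~1 with $\beta=\nu-\gamma_j$, at cost at most $2$. Hence $\pi_0$ and $\pi_\nu$
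can be coupled at cost at most $C$.

\emph{Step 3: removing the doubled jumps.}
Let $W_s=2\,\CP((1-s)\nu/8)+Y_s$, with an independent
$Y_s\sim N(0,I_d+\frac{1+s}2\Sigma_\nu)$. This path leads from $\pi_\nu$ to
$N(0,I_d+\Sigma_\nu)$. As in Step~1,
\[
\frac d{ds}\E f(W_s)=-\sum_{m\ge3}\frac{2^{m-3}}{m!}\int\E\,\partial_x^mf(W_s)\,\nu(dx).
\]
Lemma~\ref{lem:field} now applies for all $s$ with $\beta=\nu$, $\kappa=2$ and
$\theta=1$. By \eqref{eq:super}, this step costs at most $2$.
\end{proof}

To return to a fixed sample size, we use two Poisson samples whose sizes
fluctuate in opposite directions.

\begin{proposition}[Fixed Sample Size]\label{prop:iid}
Let $x_1,x_2,\dots$ be i.i.d.\ centered vectors in $\R^d$ with covariance
$\Sigma$, such that $(\frac12,x_1)\in\cK_{d+1}$ almost surely. There is a coupling
of $S_n=x_1+\dots+x_n$ and $G\sim N(0,n\Sigma)$ such that
$\|\langle S_n-G,u\rangle\|_{L^p}\le C_p|u|$ for all $u\in\R^d$ and $p\ge2$.
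\end{proposition}

\begin{proof}
Note that $x_1\in\cK_d$. Let $N$ be Poisson with mean $n/2$ and independent of the
walk $(S_k)$. The vector $(\frac12(N-\frac n2),S_N)$ is $\CP(\nu)$, where $\nu$ is
$n/2$ times the law of $(\frac12,x_1)$. Its covariance is block diagonal, because
$\E x_1=0$. Proposition~\ref{prop:poisson} thus provides \emph{independent}
$\zeta\sim N(0,n/2)$ and $G'\sim N(0,n\Sigma/2)$ with
\[
\|N-\tfrac n2-\zeta\|_{L^p}\le C_p,\qquad\|\langle S_N-G',u\rangle\|_{L^p}\le C_p|u| .
\]
From $\zeta$ and fresh randomness, generate $N'$ such that $(N',-\zeta)$ has the
law of $(N,\zeta)$. Then $N'$ is Poisson with mean $n/2$, it is independent of
$G'$, and $\|N+N'-n\|_{L^p}\le C_p$.

Let $(S'_k)$ be a copy of the walk, independent of everything so far. By
Proposition~\ref{prop:poisson}, we can generate $G''\sim N(0,n\Sigma/2)$ from
$S'_{N'}$ and fresh randomness so that
$\|\langle S'_{N'}-G'',u\rangle\|_{L^p}\le C_p|u|$. It is independent of $G'$, so
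$G=G'+G''$ has law $N(0,n\Sigma)$.

Conditioning on $N$ shows that $S=S_{\min(N,n)}+S'_{(n-N)_+}$ has the law of
$S_n$. The steps of the walks have length at most one, so
\[
|S-S_N-S'_{N'}|\le(N-n)_++|N+N'-n| .
\]
Finally $\|(N-n)_+\|_{L^p}\le C_p$, since $\E\,2^{N-n}=e^{n/2}2^{-n}\le1$.
\end{proof}

\subsection{From Vectors to Functions}

For $j\ge0$ and $0\le i<2^j$, let $e_{ji}$ be the tent of height one on
$[i2^{-j},(i+1)2^{-j}]$. For $y\in C[0,1]$, let $c_{ji}(y)$ be the value of $y$ at
the midpoint of this interval minus the average of its values at the endpoints.
Fix $J$ with $2^J\ge n$, and put $d=2^J+1$. The linear interpolant of $y$ on the
grid of mesh $2^{-J}$ is the Faber--Schauder sum
\[
\Pi y(t)=y(0)(1-t)+y(1)t+\sum_{j<J}\sum_ic_{ji}(y)e_{ji}(t).
\]
Define $\cA\colon C[0,1]\to\R^d$ by
\[
\cA y=c_0\Bigl(y(0),\,y(1),\,\bigl(2^{3j/8}c_{ji}(y)\bigr)_{j<J,\,i<2^j}\Bigr),
\]
with the coordinates listed in order of increasing $j$. Let
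$\cB\colon\R^d\to C[0,1]$ be the linear map with $\cB\cA=\Pi$.

\begin{lemma}\label{lem:schauder}
For a suitable universal constant $c_0>0$, the following hold for all $p\ge4$.
\begin{itemize}\setlength{\itemsep}{1pt}
\item[(a)] $(\frac12,\cA X_1)\in\cK_{d+1}$.
\item[(b)] Every random vector $U$ in $\R^d$ satisfies
$(\E\|\cB U\|_\infty^p)^{1/p}\le C\max_k\|U_k\|_{L^p}$.
\item[(c)] If $y$ is $\G_n$ or $\G$, then
$(\E\|y-\Pi y\|_\infty^p)^{1/p}\le C_p/\sqrt n$ and $\E\|y\|_\infty^p\le C_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|c_{ji}(X_1)|\le2^{-j}$, so the squares of the coordinates of level
$j$ sum to at most $c_0^2\,2^j2^{3j/4}2^{-2j}=c_0^2\,2^{-j/4}$. In
$(\frac12,\cA X_1)$ these coordinates have indices at most $2^{j+2}$. Summing the
geometric series gives the claim for small $c_0$.

(b) The tents of one level have disjoint interiors, and the maximum of $2^j$
variables has $L^p$ norm at most $2^{j/p}$ times the largest of their norms. The
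claim follows from $\sum_j2^{-3j/8}2^{j/4}<\infty$.

(c) Both processes satisfy $\|y(t)\|_{L^p}\le C_p$ and
$\|y(t)-y(s)\|_{L^p}\le C_p|t-s|$; for $\G_n$ this follows from Hoeffding's
inequality. Hence $\|y-\Pi y\|_\infty\le\sum_{j\ge J}\max_i|c_{ji}(y)|$ has $L^p$
norm at most $C_p\sum_{j\ge J}2^{j/4}2^{-j}\le C_p/\sqrt n$. The same sum, started
at $j=0$, gives the second bound.
\end{proof}

\subsection{Anti-concentration}

The next lemma uses a monotonicity argument from \citet{cck15}; see also
\citet{nazarov}. By recording where the maximum can occur, it allows small
variances. Other bounds without a minimum variance, which depend on the
dimension, appear in \citet{belloni} and \citet{vijay}.

\begin{lemma}\label{lem:density}
Let $H$ be a centered Gaussian process on $I$ with continuous paths and standard
deviation $s(t)$. Let $a\in C(I)$ vanish wherever $s$ does, and let $0<z_1<z_2$.
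Suppose that $\Xi\ge0$ is a random variable such that $|H(t)|\le\Xi\,s(t)^2$ at
every $t$ with $|a(t)+H(t)|\ge z_1$. Then
\[
\PP(z_1<\|a+H\|_I<z_2)\le(z_2-z_1)\,\E\,\Xi .
\]
\end{lemma}

\begin{proof}
By continuity and Fatou's lemma, we may assume that $I$ is finite and $s>0$. List
the distinct variables among $\pm(a(t)+H(t))$ as $a_k+s_k\zeta_k$, where each
$\zeta_k$ is standard normal. With $h_k=(z-a_k)/s_k$, their maximum has density
\[
g(z)=\sum_k\frac{\varphi(h_k)}{s_k}\,\pi_k(h_k),\qquad
\pi_k(y)=\PP\bigl(\zeta_l-h_l\le\zeta_k-h_k\text{ for all }l\bigm|\zeta_k=y\bigr).
\]
Regressing each $\zeta_l$ on $\zeta_k$ shows that $\pi_k$ is nondecreasing,
because correlations are at most one. For all but finitely many $z$, the
variables $\zeta_k-h_k$ are distinct, so their maximum is attained at an almost
surely unique index $k^*$. Since $\varphi(h)\le\int_h^\infty|y|\varphi(y)\,dy$,
\[
g(z)\le\sum_k\frac1{s_k}\int_{h_k}^\infty|y|\,\varphi(y)\,\pi_k(y)\,dy
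=\E\left[\frac{|\zeta_{k^*}|}{s_{k^*}}\,\mathbf 1\{a_{k^*}+s_{k^*}\zeta_{k^*}\ge z\}\right].
\]
For $z\ge z_1$ the last expression is at most $\E\,\Xi$.
\end{proof}

Put $\psi(s)=s\sqrt{L(s)}$ and $\psi(0)=0$. This function is increasing, and
$\psi(s)\ge s$.

\begin{lemma}\label{lem:envelope}
Let $H$ be a centered Gaussian process on $I$ with continuous paths, standard
deviation $s(t)\le1$, and $\|H(t)-H(t')\|_{L^2}\le|t-t'|$. There is a random
variable $V$ such that $|H(t)|\le V\psi(s(t))$ for all $t\in I$ and
$\|V\|_{L^p}\le C_p$ for all $p$.
\end{lemma}

\begin{proof}
Let $I_j=\{t\in I:s(t)\le2^{-j}\}$ for $j\ge0$. The covering numbers are at most
$1+1/x$, so Theorem~\ref{th:gauss}(a) and (b) give
\[
\PP\bigl(\|H\|_{I_j}>(C+x)2^{-j}\sqrt{j+1}\bigr)\le e^{-x^2(j+1)/2}.
\]
Sum over $j$ for $x\ge1$, and note that $2^{-j}\sqrt{j+1}\le C\psi(s)$ when
$2^{-j-1}<s\le2^{-j}$.
\end{proof}

We can now bound the probability that $\|\G\|_I$ falls in a window whose width is
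random and may depend on $\G$. Define
\[
B(z)=\min\left\{\frac{\sqrt{L(\smin)}}{\smin},\ \frac{L(z)}z,\ \frac{L(z)}{\smax},\ \frac1\tau\right\},
\qquad z>0,
\]
where a term with zero denominator is $+\infty$.

\begin{proposition}[Random Windows]\label{prop:window}
Let $(G_1,\Delta_1)$ and $(G_2,\Delta_2)$ be independent pairs. Suppose that
$\Delta_k\ge0$ and that $G_k$ has the law of $\sqrt{\theta_k}\,\G$, where
$\theta_1+\theta_2=1$ and $\theta_k\ge1/3$. Then $G=G_1+G_2$ satisfies, for all
$z>0$,
\[
\PP\bigl(\bigl|\|G\|_I-z\bigr|\le\Delta_1+\Delta_2\bigr)
\le C\,B(z)\bigl(\|\Delta_1\|_{L^2}+\|\Delta_2\|_{L^2}\bigr).
\]
\end{proposition}

\begin{proof}
By a union bound and symmetry, it is enough to treat the window
$\Delta=2\Delta_1$. Put $\delta=\|\Delta\|_{L^2}$. Since we may add an arbitrarily
small constant to $\Delta$, it is enough to show that
$\PP(|\|G\|_I-z|<\Delta)\le C\delta B(z)$.

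\emph{Wide windows.} If $|\|G\|_I-z|<\Delta$ and $\Delta>z/2$, then
$|G(t)|<3\Delta$ at a point $t$ where $\sigma(t)=\smax$. Given $(G_1,\Delta)$, the
density of $G(t)$ is at most $C/\smax$. Together with Markov's inequality, this
bounds the probability of this case by $C\delta\min(1/z,1/\smax)$. That is at most
$C\delta B(z)$, since $\smin\le\smax$ and $\tau\le\smax$. It remains to consider
\[
\mathcal E=\bigl\{\bigl|\|G\|_I-z\bigr|<\Delta\le z/2\bigr\}.
\]

\emph{The first two terms of $B$.} Let $a=G_1$ and $H=G_2$, and let
$s=\sqrt{\theta_2}\,\sigma$ be the standard deviation of $H$. By
Lemma~\ref{lem:envelope} there is $V\ge1$ with
\begin{equation}\label{eq:envelope}
|a(t)|+|H(t)|\le V\psi(s(t))\quad\text{for all }t\in I,\qquad\|V\|_{L^6}\le C .
\end{equation}
Condition on $(a,\Delta)$ and apply Lemma~\ref{lem:density} with
$z_1=z-\Delta\ge z/2$ and $z_2=z+\Delta$. This gives
\[
\PP(\mathcal E)\le2\,\E[\Delta\,\Xi]\le2\delta\|\Xi\|_{L^2},
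\]
for any $\Xi$ that dominates $V\sqrt{L(s(t))}/s(t)$ at all $t$ with
$V\psi(s(t))\ge z/2$. One choice is $\Xi=CV\sqrt{L(\smin)}/\smin$, which gives the
first term.

For the second term, suppose that $V\psi(s)\ge z/2$. If $s\le1$, then
$\psi(s)\le2\sqrt s$, so $1/s\le16V^2/z^2$. If $s>1$, then $L(s)\le2$. In both
cases $L(s)\le CVL(z)$, and therefore
\[
\frac{V\sqrt{L(s)}}s=\frac{VL(s)}{\psi(s)}\le\frac{CV^3L(z)}z .
\]
Taking the right side as $\Xi$ yields $\PP(\mathcal E)\le C\delta L(z)/z$. This
argument used only \eqref{eq:envelope} and the fact that $H$ is a centered
Gaussian process independent of $(a,\Delta)$.

\emph{The last two terms of $B$.} For $z\ge1$ they follow from the second term,
so let $z<1$. Put $D_1=\smax$ and $D_2=\tau$, and fix $r\in\{1,2\}$ with $D_r>0$.
Choose $t_1,\dots,t_r\in I$ at which the covariance matrix of $G$ has determinant
$D_r^2$. For a function $y$, write $y_*=(y(t_1),\dots,y(t_r))$ and
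$y^\perp(t)=y(t)-\langle b(t),y_*\rangle$, where the continuous function $b$ is
defined by $\E[G(t)\mid G_*]=\langle b(t),G_*\rangle$. Then
\[
G=G_1^\perp+G_2^\perp+\langle b,G_*\rangle .
\]
Given $(G_1,\Delta,G_2^\perp)$, the vector $G_*$ has density at most $C/D_r$. On
$\mathcal E$ it lies in $[-3z/2,3z/2]^r$. On this cube, the density of $z\zeta$ is
at least $z^{-r}/C$, where $\zeta\sim N(0,I_r)$ is independent of everything else.
Consequently
\[
\PP(\mathcal E)\le\frac{Cz^r}{D_r}\,
\PP\bigl(\bigl|\|a+H\|_I-z\bigr|<\Delta\le z/2\bigr),
\qquad\text{where now } a=G_1^\perp,\quad H=G_2^\perp+z\langle b,\zeta\rangle .
\]
Let $\sigma_\perp$ be the standard deviation of $G^\perp$. The variance of $H$ is
$s^2=\theta_2\sigma_\perp^2+z^2|b|^2$. Lemma~\ref{lem:envelope} applies to
$G_k^\perp/\sqrt{\theta_k}$, because orthogonal projection does not increase
variances. Since $\psi(\sigma_\perp)\le\sqrt3\,\psi(s)$ and
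$z|\langle b,\zeta\rangle|\le|\zeta|\psi(s)$, condition \eqref{eq:envelope} holds
for the new $a$ and $H$. The previous argument gives
$\PP(\mathcal E)\le C\delta z^{r-1}L(z)/D_r$. For $r=1$ this is the third term.
For $r=2$ it gives the fourth, since $zL(z)\le2$.
\end{proof}

\subsection{The Bootstrap Quantile}

Split $\{1,\dots,n\}$ into two \emph{halves} $J_1$ and $J_2$ of sizes
$\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $F$ be the distribution function
of $\|\G\|_I$, and let $\tilde F$ be that of $\|\tilde\G_n\|_I$ given the sample.

\begin{proposition}[Gaussian Comparison]\label{prop:comparison}
There are positive random variables $R_1,R_2$ such that $R_k$ is a function of
$(\lambda_i)_{i\in J_k}$, $\|R_k\|_{L^2}\le C/\sqrt n$, and
\[
|\tilde F(z)-F(z)|\le C(R_1+R_2)\,L(z)/z\qquad\text{for all }z>0.
\]
\end{proposition}

\begin{proof}
Let $x_i=\cA X_i$, with covariance $\Sigma$ and sample mean $\bar x$, and put
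$\Gamma=\Sigma+I_d/n$. Define
\[
\Theta_k=\frac1n\sum_{i\in J_k}\int_0^\infty e^{-t\Gamma}(x_ix_i^\top-\Sigma)e^{-t\Gamma}dt,
\qquad\Theta=\Theta_1+\Theta_2 .
\]
Then $\Theta$ solves the Lyapunov equation
$\Theta\Gamma+\Gamma\Theta=n^{-1}\sum_ix_ix_i^\top-\Sigma$. The conditional
covariance of $\cA\tilde\G_n$ is
$\hat\Sigma=n^{-1}\sum_ix_ix_i^\top-\bar x\bar x^\top$, so
\begin{equation}\label{eq:lyapunov}
(I_d+\Theta)\Gamma(I_d+\Theta)=\hat\Sigma+\bar x\bar x^\top+I_d/n+\Theta\Gamma\Theta .
\end{equation}
Take $\G$, $Z,Z'\sim N(0,I_d)$ and $\zeta\sim N(0,1)$ independent of each other, of
the sample and of the multipliers. Put $Y=\cA\G+Z/\sqrt n\sim N(0,\Gamma)$ and
\begin{align*}
U&=(\Pi\G-\G)+\cB Z/\sqrt n+\cB\Theta Y,\\
\tilde U&=(\Pi\tilde\G_n-\tilde\G_n)+\zeta\,\cB\bar x+\cB Z'/\sqrt n+\cB\Theta Y .
\end{align*}
Then $\G+U=\cB(I_d+\Theta)Y$. By \eqref{eq:lyapunov}, given the sample, this has
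the same law as $\tilde\G_n+\tilde U$.

Given the sample, $\tilde\G_n$ is the Gaussian process attached to the empirical
distribution of $\lambda_1,\dots,\lambda_n$, which is a distribution on $\Lip_1$.
So Lemma~\ref{lem:schauder}(c) and Proposition~\ref{prop:window} apply to it. By
Lemma~\ref{lem:schauder}, the conditional $L^2$ norms of $\|U\|_\infty$ and
$\|\tilde U\|_\infty$ are at most $R_1+R_2$, where
\[
R_k=\frac C{\sqrt n}+\Bigl\|\frac1n\sum_{i\in J_k}X_i\Bigr\|_\infty
+\E\bigl[\|\cB\Theta_kY\|_\infty^4\bigm|\Theta_k\bigr]^{1/4}.
\]
Conditionally, $(\G,U)$ is a centered Gaussian pair. It can therefore be written
as the sum of two independent copies $(G_k,U_k)$ of $(\G,U)/\sqrt2$.
Proposition~\ref{prop:window} with $\Delta_k=\|U_k\|_\infty$ shows that the
conditional distribution function of $\|\G+U\|_I$ at $z$ is within
$C(R_1+R_2)L(z)/z$ of $F(z)$. The same argument for $(\tilde\G_n,\tilde U)$ shows
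that it is equally close to $\tilde F(z)$.

It remains to bound $\|R_k\|_{L^2}$. The middle term is covered by
Lemma~\ref{lem:schauder}(c), whose proof applies to any sample size. For the last
term, fix a unit vector $u$ and write
\[
\Gamma^{1/2}\Theta_ku=\frac1n\sum_{i\in J_k}(V_i-\E V_i),\qquad
V_i=\int_0^\infty\Gamma^{1/2}e^{-t\Gamma}x_i\,\langle x_i,e^{-t\Gamma}u\rangle\,dt .
\]
For every unit vector $w$ we have $\int_0^\infty|\Gamma^{1/2}e^{-t\Gamma}w|^2dt=1/2$.
Since $|x_i|\le1$, the Cauchy--Schwarz inequality applied to $\langle V_i,w\rangle$
gives
\[
|V_i|^2\le\frac12\int_0^\infty\langle x_i,e^{-t\Gamma}u\rangle^2dt .
\]
Thus $\E|V_i|^2\le1/4$, because $\Sigma\preceq\Gamma$, and $|V_i|^2\le n/4$,
because $\Gamma\succeq I_d/n$. It follows that
\[
\E\langle\Theta_kY,u\rangle^4=3\,\E|\Gamma^{1/2}\Theta_ku|^4
\le\frac C{n^4}\Bigl(n^2(\E|V_1|^2)^2+n\,\E|V_1|^4\Bigr)\le\frac C{n^2}.
\]
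Lemma~\ref{lem:schauder}(b) with $p=4$ completes the proof.
\end{proof}

From here on, $K$ denotes a constant depending only on $\alpha$ and $c$.

\begin{lemma}[Error of the Bootstrap Quantile]\label{lem:quantile}
Suppose that $\smax\ge c$. There is $q\in[1/K,K]$ with $F(q)=1-\alpha$. Moreover,
there are functions $h_k\ge0$ of $(\lambda_i)_{i\in J_k}$ such that
$Q=\tilde Z(\alpha)$ satisfies
\begin{equation}\label{eq:threshold}
\PP\bigl(|Q-q|>h_1+h_2\bigr)\le K/\sqrt n,\qquad\|h_k\|_{L^2}\le K/\sqrt n\quad(k=1,2).
\end{equation}
\end{lemma}

\begin{proof}
We have $F(z)\le2\Phi(z/c)-1$ for $z\ge0$, and $F$ has no jump on $(0,\infty)$ by
Proposition~\ref{prop:window} with $\Delta_k=0$. So $q$ exists and
$q\ge2z_0$, where $z_0=\frac c2\Phi^{-1}(1-\alpha/2)$. Markov's inequality gives
$q\le C/\alpha$. By Theorem~\ref{th:gauss}(c) with $s=1$, there is $a>0$, depending
only on $\alpha$ and $c$, such that
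\[
F(q+h)\ge1-\alpha+ah,\qquad F(q-h)\le1-\alpha-ah\qquad\text{for }0\le h\le z_0 .
\]
By Proposition~\ref{prop:comparison}, $|\tilde F-F|\le K_0(R_1+R_2)$ on
$[z_0,\infty)$, where $K_0=CL(z_0)/z_0$. Put $h_k=2K_0R_k/a$ and $h=h_1+h_2$. If
$h\le z_0$, then $\tilde F(q-h)<1-\alpha<\tilde F(q+h)$, and so
$|\tilde Z(\alpha)-q|\le h$. Finally, $\PP(h>z_0)\le K/\sqrt n$ by Markov's
inequality.
\end{proof}

\section{Main Proofs}

We continue to assume that $T=1$.

\begin{proof}[Proof of Theorem~\ref{th:coupling} (Coupling)]
It suffices to treat $p\ge4$. By Lemma~\ref{lem:schauder}(a),
Proposition~\ref{prop:iid} applies to the vectors $\cA X_i$. After gluing, we
obtain a coupling of the sample with $\G$ in which every coordinate of
$\cA\G_n-\cA\G$ has $L^p$ norm at most $C_p/\sqrt n$. Now write
\[
\G_n-\G=(\G_n-\Pi\G_n)+\cB(\cA\G_n-\cA\G)+(\Pi\G-\G)
\]
and apply Lemma~\ref{lem:schauder}(b) and (c). The proof is also valid for $n=1$.
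\end{proof}

For the next three proofs we apply Theorem~\ref{th:coupling} to each half of the
sample, independently. This produces processes $G_k$ with the law of
$\sqrt{|J_k|/n}\;\G$, such that the two pairs $((\lambda_i)_{i\in J_k},G_k)$ are
independent. Note that $|J_k|/n\ge1/3$. With $G=G_1+G_2$ and
$\Delta_k=\|n^{-1/2}\sum_{i\in J_k}X_i-G_k\|_\infty$, we have
\begin{equation}\label{eq:halves}
\bigl|\|\G_n\|_I-\|G\|_I\bigr|\le\Delta_1+\Delta_2,\qquad\|\Delta_k\|_{L^2}\le C/\sqrt n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:clt} (Uniform CLT)]
If exactly one of the events $\{\|\G_n\|_I\le z\}$ and $\{\|G\|_I\le z\}$ occurs,
then $|\|G\|_I-z|\le\Delta_1+\Delta_2$ by \eqref{eq:halves}.
Proposition~\ref{prop:window} therefore gives
\[
\rho_n(z)\le C\,B(z)/\sqrt n\qquad\text{for all }z>0.
\]
The function $\rho_n(z)$ is right-continuous and vanishes for $z<0$. So this
proves (ii), (iii) and the first case of (i).

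Suppose that $\tau=0<\smax$, and choose $t_1\in I$ with $\sigma(t_1)=\smax$. Almost
surely $X_i(t)=b(t)X_i(t_1)$ on $I$, for a deterministic function $b$ with
$|b|\le1$. Then $\|\G_n\|_I=|\G_n(t_1)|$ and $\|\G\|_I=|\G(t_1)|$, and the classical
Berry--Esseen theorem gives $\rho_n\le C/(\smax\sqrt n)$. If $\smax=0$, both suprema
vanish. This completes (i), and with it the first assertion of the theorem.

For (iv), put $z_n=n^{-1/2}$. If $z\ge z_n$, then $B(z)\le C\log n/\smax$. If
$z<z_n$, then both probabilities in $\rho_n(z)$ are at most $F(z_n)+\rho_n(z_n)$,
and $F(z_n)\le z_n/\smax$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:band} (Uniform Band)]
Let $q$ be as in Lemma~\ref{lem:quantile}. Let $Q$ be any function of the sample
that satisfies \eqref{eq:threshold} for some functions $h_k$ of the two halves.
Suppose that $|Q-q|\le h_1+h_2$ and that exactly one of the events
$\{\|\G_n\|_I\le Q\}$ and $\{\|G\|_I\le q\}$ occurs. Then, by \eqref{eq:halves},
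\[
\bigl|\|G\|_I-q\bigr|\le(\Delta_1+h_1)+(\Delta_2+h_2).
\]
The pairs $(G_k,\Delta_k+h_k)$ are independent, and $B(q)\le L(q)/q\le K$. Hence
Proposition~\ref{prop:window} gives
\begin{equation}\label{eq:coverage}
\bigl|\PP(\|\G_n\|_I\le Q)-(1-\alpha)\bigr|\le K/\sqrt n .
\end{equation}
The theorem is the case $Q=\tilde Z(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adaptive} (Adaptive Band)]
The function $\sigma$ is one-Lipschitz and $c\le1$, so the functions
\[
\lambda_i^\circ=\frac{c^2}2\,\frac{\lambda_i}{\max(\sigma,c)}
\]
belong to $\Lip_1$. Their standard deviation on $I$ is $c^2/2$. We mark with a
circle the objects built from this sample. On $I$ we have
$\G_n^\circ=\frac{c^2}2\G_n/\sigma$ and
$\tilde\G_n^\circ=\frac{c^2}2\tilde\G_n/\sigma$.

Let $\eta=\|\hat\sigma_n/\sigma-1\|_I$. Then
$\eta\le c^{-2}\|\hat\sigma_n^2-\sigma^2\|_I\le\eta_1+\eta_2$, where
\[
\eta_k=c^{-2}\Bigl\|\frac1n\sum_{i\in J_k}(X_i^2-\sigma^2)\Bigr\|_\infty
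+c^{-2}\Bigl\|\frac1n\sum_{i\in J_k}X_i\Bigr\|_\infty .
\]
Since $X_i^2/4\in\Lip_1$, Lemma~\ref{lem:schauder}(c) gives
$\|\eta_k\|_{L^2}\le K/\sqrt n$. In particular $\PP(\eta>1/2)\le K/\sqrt n$.

Suppose that $\eta\le1/2$. Replacing $\sigma$ by $\hat\sigma_n$ multiplies
$\|\G_n/\sigma\|_I$, and also the conditional quantile of
$\|\tilde\G_n/\sigma\|_I$, by a factor between $(1+\eta)^{-1}$ and
$(1-\eta)^{-1}$. Put $Q_\pm=(1\pm4\eta)\tilde Z^\circ(\alpha)$. It follows that
\[
\|\G_n^\circ\|_I\le Q_-\ \Longrightarrow\ \|\G_n/\hat\sigma_n\|_I\le\hat Q(\alpha)
\ \Longrightarrow\ \|\G_n^\circ\|_I\le Q_+ ,
\]
and the middle statement says that the band covers $\mu$ on $I$. Moreover,
\[
|Q_\pm-q^\circ|\le3|\tilde Z^\circ(\alpha)-q^\circ|+4q^\circ(\eta_1+\eta_2).
\]
By Lemma~\ref{lem:quantile}, both $Q_+$ and $Q_-$ therefore satisfy
\eqref{eq:threshold} for the sample $(\lambda_i^\circ)$, with
$3h_k^\circ+4q^\circ\eta_k$ in place of $h_k$. Apply \eqref{eq:coverage} to each of
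them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bernoulli}]
Let $\Lambda$ be the tent of the pair $(0,1)$, and let $N_n$ be the number of
nonempty diagrams, which is binomial. Then $\G_n=n^{-1/2}(N_n-n/2)\Lambda$. The
variable $\|\G_n\|_I$ has an atom of mass at least $1/(C\sqrt n)$, while $\|\G\|_I$
has a continuous law. This gives the first claim. The variable $\G_n(1/2)$ lies in
a lattice of span $1/(2\sqrt n)$, and the expected distance from
$\G(1/2)\sim N(0,1/16)$ to that lattice is at least $1/(C\sqrt n)$. This gives the
second claim.

Let $u=\Phi^{-1}(1-\alpha/2)$. Each band covers $\mu$ exactly when
$|N_n-n/2|\le u\sqrt{N_n(n-N_n)/n}$, that is, when
\[
|N_n-n/2|\le k_n=\frac{un}{2\sqrt{n+u^2}} .
\]
The sequence $k_n$ increases to infinity and $k_{n+2}-k_n\to0$. So
$\lfloor k_{n+2}\rfloor=\lfloor k_n\rfloor+1$ for infinitely many even $n$. For even
$n$ and integers $|j|\le k_n$,
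\[
\frac{\PP(N_{n+2}=n/2+1+j)}{\PP(N_n=n/2+j)}=\frac{(n+2)(n+1)}{(n+2)^2-4j^2}=1+O(1/n).
\]
Along these $n$, passing from $n$ to $n+2$ changes the mass of the old acceptance
region by $O(1/n)$, and adds two atoms of order $n^{-1/2}$. Hence the coverage is
not $1-\alpha+o(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
We first construct a distribution on $\Lip_1$. Put $a=1/16$,
$m=\lfloor n^{1/4}\rfloor$ and $\delta=10^{-4}\sqrt{(\log m)/n}$. Let $f_0$ be the
tent of height one on $[0,\frac14]$. Let $f$ be the trapezoid on $[\frac14,1]$ that
equals one on $[\frac12,\frac34]$. Let $f_1,\dots,f_m$ be the tents of height one on
$m$ equal subintervals of $[\frac12,\frac34]$. Take independent symmetric signs
$\varepsilon_0,\dots,\varepsilon_m$, and an independent $Y$ that equals $\pm1$ with
probability $1/(2n)$ each and is zero otherwise. Define
\[
\lambda=a(1+\varepsilon_0)f_0+a(2+Y)f+\delta\sum_{i=1}^m\varepsilon_if_i .
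\]
For large $n$ this function lies in $\Lip_1$ and vanishes at $0$ and $1$, and
$\smax\ge a$. Let $S_i$ and $S$ be $n^{-1/2}$ times the sums of the $n$ copies of
$\varepsilon_i$ and of $Y$. They are independent, and
\[
\|\G_n\|_\infty=\max\{a|S_0|,R\},\qquad
R=\max\Bigl\{a|S|,\ \max_{1\le i\le m}|aS+\delta S_i|\Bigr\}.
\]
The same formula gives $\|\G\|_\infty$ if we take $S_i\sim N(0,1)$ and
$S\sim N(0,1/n)$.

Define $b$ by $m(1-\Phi(b))=1$, so that $b\sim\sqrt{2\log m}$. In both models,
$m\,\PP(S_1>b+x/b)\to e^{-x}$ for each fixed $x$; for the signs this follows from
Cram\'er's moderate deviation theorem, as $b=o(n^{1/6})$. So for large $n$, with
probability at least $0.99$, both $\max_{i\ge1}S_i$ and $\max_{i\ge1}(-S_i)$ are
within $10/b$ of $b$. On this event
\[
\bigl|R-\delta b-a|S|\bigr|\le w,\qquad\text{where } w=10\delta/b\le10^{-3}/\sqrt n .
\]
Take $z=\delta b+w$, which is of order $(\log n)/\sqrt n$. For the sample,
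$\PP(R\le z)\ge(1-1/n)^n-0.01\ge0.3$. For the Gaussian process,
$\PP(R\le z)\le\PP(a|S|\le2w)+0.01\le0.1$. In both models, the Berry--Esseen theorem
gives $\PP(a|S_0|\le z)=(1+o(1))\sqrt{2/\pi}\,z/a$. By independence,
$\rho_n(z)\ge\log n/(C\sqrt n)$ for large $n$.

It remains to pass to landscapes. Let $g\in\Lip_1$ vanish at $0$ and $1$, and
consider the diagram of the pairs $(t-g(t),t+g(t))$, where $t$ runs over the points
of a finite grid at which $g>0$. Its first landscape agrees with $g$ on the grid,
so it converges uniformly to $g$ as the mesh tends to zero. With $n$ fixed, apply
this to each of the finitely many values of $\lambda$. Then $\smax$ converges, and
the laws of $\|\G_n\|_\infty$ and $\|\G\|_\infty$ converge weakly. The Kolmogorov
distance is lower semicontinuous under weak convergence, so a fine enough grid
gives the required distribution.
\end{proof}

\end{document}
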